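\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fermat equations of signature $(p,p,5)$]{Fermat equations of signature $(p,p,5)$ using a single Frey hyperelliptic curve}
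\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Koutsianas that, for $n\ge 3$, the equation
$$x^n+y^n=z^5$$
has no solution in non-zero coprime integers for which exactly one of $2$ and $5$ divides $xy$. We use one Frey curve, and one irreducibility theorem gives access to both modularity and level lowering. All odd prime exponents other than $5$ are treated together, with no machine computation. As in the original proof, the exponents $4$ and $5$ are taken from the literature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generalized Fermat equation
$$x^r+y^q=z^p$$
is expected to have no non-trivial primitive solution once all three exponents are at least $3$. Here an integer solution $(a,b,c)$ is \textit{primitive} when $\gcd(a,b,c)=1$, and \textit{non-trivial} when $abc\neq0$.

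Darmon \cite{Darmon} proposed to attack this conjecture by the method of Wiles \cite{Wiles}, with abelian varieties of $\GL_2$-type in place of elliptic curves. To a solution of signature $(p,p,5)$ he attached two curves $C_5^\pm(a,b,c)$ of genus $2$, whose Jacobians $J^\pm$ have real multiplication by $K=\Q(\sqrt5)$. Billerey, Chen, Dieulefait and Freitas \cite{BCDF} used $J^+$ to obtain case (I) below for large prime exponents. The full statement is due to Chen and Koutsianas \cite[Theorem 1.1]{CK}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $n\ge3$. The equation
\begin{equation}\label{main-equ}
x^n+y^n=z^5
\end{equation}
has no non-trivial primitive solution $(a,b,c)\in\Z^3$ such that
\begin{enumerate}
\item[\rm(I)] $2\nmid ab$ and $5\mid ab$, or
\item[\rm(II)] $2\mid ab$ and $5\nmid ab$.
\end{enumerate}
\end{theorem}

The proof in \cite{CK}, which is the only complete one we know of, uses $J^+$ in case (I) and $J^-$ in case (II), because $J^+$ was then known to be modular only for $5\mid ab$. Most of the work concerns $J^-$. One determines the points of two modular curves over number fields, the conductor at $2$ up to one of eight twists, and the exact conductor at $\sqrt5$. One then computes the Hilbert newforms at levels of norm $100$ and $500$, and eliminates them with three auxiliary primes. Each of these steps uses a computer. A recent preprint of Mocanu, Pacetti and Villagra Torcomian \cite[Theorem C]{MPV} shows that $J^+$ is always modular, by a chain of congruences between hypergeometric motives. We do not use that result, since the case we need has a proof of a few lines.

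Our argument also describes, for small and large exponents alike, the obstruction that remains when $ab$ is prime to $10$ (compare \cite[Theorem 1.2]{CK}).

\begin{theorem}\label{CM}
Let $n=p\neq2,5$ be prime, let $\p\mid p$ be a prime of $K$, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{main-equ} with $\gcd(ab,10)=1$. Then $\rhobar_{J^+,\p}$ is absolutely irreducible and arises from a Hilbert newform of level $(\sqrt5)^3$ with complex multiplication by $\Q(\zeta_5)$.
\end{theorem}

The simplifications are the following.
\begin{enumerate}
\item We prove that $\rhobar_{J^+,\lambda}$ is absolutely irreducible over $K(\zeta_\ell)$ for every $\lambda\mid\ell$ with $\ell\ne2,5$, \emph{including $\ell=3$}. At $\ell=p$ this permits level lowering. At $\ell=3$ it gives modularity, because Serre's conjecture is known for representations with coefficients in $\F_9$. That theorem replaces the two modularity arguments of \cite{CK}, and $J^-$ is no longer needed.
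\item One integral model describes the reduction at all primes other than $5$, including $2$. At $5$ we need only an upper bound for the conductor, which we read off from the discriminant of a quintic.
\item The level drops to a divisor of $(\sqrt5)^3$. There are just two newforms at these levels, and they can be found by hand. The elimination step becomes the remark that $0\not\equiv\pm5\pmod p$.
\item The exponents $3$ and $7$, for which \cite{CK} appeals to separate Diophantine theorems, are covered by the general argument.
\end{enumerate}

For $n=4$ and $n=5$ we quote the same results as \cite{CK}. The first of these, due to Bruin, is computer-assisted.

\section{Acknowledgements}

Several ideas below are borrowed. The Frey curve is Darmon's, and so is the plan of lowering its level to a power of $(\sqrt5)$ and comparing it with CM forms \cite[\S3]{Darmon}. Versions of the local results of Section~\ref{sec:cond} appear in \cite[Propositions 1.15 and 1.16]{Darmon} and \cite[\S7]{CK}; we prove the ones we use. The proof of Proposition~\ref{irred} adapts and merges the two irreducibility arguments of \cite[\S8]{CK}, which build on \cite{BCDF} and on Kraus's use of units \cite{Kraus}. The exclusion of dihedral images for $\ell\ge7$ by means of inertia at $\ell$ is a standard argument in the style of \cite{Serre}. Starting a modularity proof at the prime $3$ goes back to \cite{Wiles}, and for abelian surfaces with real multiplication by $K$ to \cite{Ellenberg}. The orbit count in Proposition~\ref{forms} is the method of \cite{Dembele}.

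\section{Hilbert modular forms}

The field $K$ has narrow class number $1$ and fundamental unit $\eps=(1+\sqrt5)/2$, of norm $-1$. The primes $2$ and $3$ are inert. We put $\q_2=(2)$ and $\q_5=(\sqrt5)$, and note that $\eps\equiv3\pmod{\q_5}$. We write $G_K$ for the absolute Galois group, $D_\q\supset I_\q$ for decomposition and inertia groups, and $\chi_\ell$ for the $\ell$-adic cyclotomic character or its reduction. The space of Hilbert cusp forms over $K$ of parallel weight $2$, trivial character and level $\n$ is $S_2(\n)$, and \textit{newform} means a newform in one of these spaces. A residual representation of $G_K$ is \textit{modular} if it arises from a cuspidal Hilbert eigenform of some level, character and weights $\ge2$.

We quote two general modularity theorems. The first was proved by Ellenberg \cite{Ellenberg} under local hypotheses; for the form given here see \cite[Theorem 1.1]{AKT}.

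\begin{theorem}\label{F9}
Every continuous, totally odd, absolutely irreducible representation $G_K\to\GL_2(\F_9)$ is modular.
\end{theorem}

\begin{definition}
A two-dimensional $\ell$-adic representation of $G_K$, or of some $D_\q$, is \textit{admissible} if it has determinant $\chi_\ell$, is ramified at finitely many primes, and is semistable with Hodge--Tate weights $\{0,1\}$ at any prime above $\ell$.
\end{definition}

The second theorem is a special case of \cite[Th\'eor\`eme 3.2.2]{BD}, which rests on work of Kisin, Gee, and Barnet-Lamb--Gee--Geraghty. The \textit{type} of a local representation is its Weil--Deligne representation restricted to inertia, monodromy operator included.

\begin{theorem}\label{lifting}
Let $\ell\neq2,5$. Let $\rhobar:G_K\to\GL_2(\overline\F_\ell)$ be modular, of determinant $\chi_\ell$, and irreducible on $G_{K(\zeta_\ell)}$.
\begin{enumerate}
\item Every admissible lift of $\rhobar$ arises from a newform.
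\item Let $S$ be a finite set of primes containing those above $\ell$ and those where $\rhobar$ ramifies. For $\q\in S$ let $r_\q$ be an admissible lift of $\rhobar|_{D_\q}$. Then $\rhobar$ has an admissible lift which is unramified outside $S$ and has the same type as $r_\q$ at each $\q\in S$.
\end{enumerate}
\end{theorem}

By local--global compatibility \cite{Carayol,Taylor,Kisin}, the exponent of $\q\nmid\ell$ in the level of the newform in (1) is the conductor exponent of the lift. A prime $\q\mid\ell$ at which the lift is crystalline does not divide the level.

\begin{proposition}\label{forms}
We have $S_2(\q_5^2)=0$. The space $S_2(\q_5^3)$ is spanned by two newforms $f$ with complex multiplication by $\Q(\zeta_5)$, and both satisfy $a_{\q_2}(f)=0$.
\end{proposition}

\begin{proof}
The icosian ring $R$ is a maximal order, of class number $1$, in the quaternion algebra over $K$ ramified only at the two real places. Moreover $R^\times/\OK^\times\cong A_5$, each class being represented by an element of reduced norm $1$. By the Jacquet--Langlands correspondence, $1+\dim S_2(\n)$ is the number of orbits of this group on $\mathbb P^1(\OK/\n)$, where it acts through $R/\n R\cong M_2(\OK/\n)$; see \cite{Dembele}.

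Take $\n=\q_5^k$ with $k\ge2$, so that there are $6\cdot5^{k-1}$ points. If an element of norm $1$ and trace $t$ fixes a point, then it has an eigenvalue in $\OK/\n$, and so $t^2-4$ is a square modulo $\n$. For elements of order $3$ and $5$ in $A_5$, the value of $t^2-4$ is $-3$ and $(-5\pm\sqrt5)/2$ respectively. The first is a non-residue modulo $\q_5$ and the second has valuation $1$, so these elements have no fixed point. Each of the $15$ involutions has characteristic polynomial $T^2+1$, which has distinct roots in $\F_5$, and therefore fixes exactly two points. Burnside's formula gives $(6\cdot5^{k-1}+30)/60$ orbits. Hence $\dim S_2(\q_5^2)=0$ and $\dim S_2(\q_5^3)=2$.

The field $F=\Q(\zeta_5)$ has class number $1$ and unit group $\langle\zeta_5\rangle\times\OK^\times$. Also $(\calO_F/\sqrt5)^\times=\langle\zeta_5\rangle\times\F_5^\times$, and $\eps$ generates $\F_5^\times$. Thus every ideal prime to $5$ has a generator $\alpha\equiv1\pmod{\sqrt5}$, unique up to a unit of $K$ congruent to $1$. Such a unit has norm $\equiv1\pmod5$, hence norm $1$. So each of the four CM types $\{s,s'\}$ of $F$ defines a Hecke character
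$$\Psi(\alpha\calO_F)=s(\alpha)s'(\alpha),\qquad\alpha\equiv1\pmod{\sqrt5}.$$
For an ideal $\mathfrak a$ of $\OK$ we can take $\alpha\in K$. Then $\Psi(\mathfrak a\calO_F)=N_{K/\Q}(\alpha)$ is whichever of $\pm N(\mathfrak a)$ is $\equiv1\pmod 5$, so the sign is the quadratic character of $F/K$. Automorphic induction \cite[\S12]{JL} therefore attaches to $\Psi$ a newform with trivial character, of level dividing $\operatorname{disc}(F/K)\,N_{F/K}(\sqrt5)=\q_5^3$. Two characters give the same form only if they are conjugate over $K$, so we obtain two forms. Finally, $a_{\q_2}(f)=0$ because $\q_2$ is inert in $F$.
\end{proof}

\section{The Frey hyperelliptic curve}\label{sec:frey}

From now until the end of Section~\ref{sec:mod}, $p\ne2,5$ is a prime and $(a,b,c)$ is a non-trivial primitive solution of $x^p+y^p=z^5$ with $10\nmid ab$. The integers $a,b,c$ are pairwise coprime. After exchanging $a$ and $b$ if necessary, we have
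\begin{equation}\label{hyp}
\gcd(b,10)=1,\qquad10\nmid a.
\end{equation}
Put $g=x^2-5cx+5c^2$ and $h=x^2-3cx+c^2$. Both have discriminant $5c^2$. Expanding, one checks that
\begin{equation}\label{phi}
\begin{split}
\phi&:=x^5-10cx^4+35c^2x^3-50c^3x^2+25c^4x-4a^p\\
&\phantom{:}=xg^2-4a^p=(x-4c)h^2+4b^p
\end{split}
\end{equation}
and that $\phi'=5gh$. Evaluating $\phi$ at the zeros of $g$ and $h$ gives
\begin{equation}\label{disc}
\Delta(\phi)=2^8\,5^5(ab)^{2p}.
\end{equation}
Let $C/\Q$ be the curve of genus $2$ given by
\begin{equation}\label{model}
y^2+xg(x)\,y+a^px=0,\qquad\text{or}\qquad Y^2=x\phi(x)\quad\text{with }Y=2y+xg(x).
\end{equation}
The substitution $x\mapsto x+2c$ turns the second equation into Darmon's curve
$$C_5^+(a,b,c):\quad Y^2=(x+2c)\bigl(x^5-5c^2x^3+5c^4x-2(a^p-b^p)\bigr).$$

Let $J$ be the Jacobian of $C$. There is an embedding $\OK\hookrightarrow\End_K(J)$ by \cite{TTV} and \cite[\S1.3]{Darmon}. It comes from the double cover $w^2=u^{10}-2(a^p-b^p)u^5+c^{10}$ of \eqref{model} given by $x=(u+c)^2/u$: the sum of the automorphism $u\mapsto\zeta_5u$ and its inverse induces an endomorphism of $J$.

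Throughout, $\lambda$ is a prime of $K$ above a rational prime $\ell\neq2,5$, and $\p$ is a prime above $p$. Let $\rho_{J,\lambda}:G_K\to\GL_2(\calO_\lambda)$ be the representation on the $\lambda$-adic Tate module, and let $\rhobar_{J,\lambda}$ be its reduction, viewed over $\overline\F_\ell$. As for any abelian variety with real multiplication \cite{Ribet}, $\det\rho_{J,\lambda}=\chi_\ell$, and the traces of Frobenius at good primes lie in $\OK$ and are independent of $\lambda$.

\section{Conductors of $\rho_{J,\lambda}$ and $\rhobar_{J,\p}$}\label{sec:cond}

\subsection{The primes different from $\q_5$}

A node of a curve over $\Z_q$ has \textit{thickness} $v_q(d)$ if its formal equation over an unramified extension is $UV=d$.

\begin{lemma}\label{reduction}
Let $q\neq5$ be a prime.
\begin{enumerate}
\item If $q\nmid ab$, then $C$ has good reduction at $q$. If $2\nmid ab$, then $\tr\rho_{J,\lambda}(\Frob_{\q_2})=0$.
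\item If $q\mid ab$, then $C$ has a semistable model over $\Z_q$ in which every component of the special fibre is rational and every node has thickness divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the model defined by the first equation in \eqref{model}. Its chart at infinity is $w^2+(1-5cu+5c^2u^2)w+a^pu^5=0$, which is smooth over $\Z$ along $u=0$.

(1) For odd $q$, the polynomial $x\phi$ is separable modulo $q$ by \eqref{phi} and \eqref{disc}. If $q=2$, then $c$ is even, and the special fibre is the smooth curve with charts $y^2+x^3y+x=0$ and $w^2+w=u^5$. Since $u\mapsto u^5$ permutes $\F_2$ and $\F_4$, this curve has $3$ points over $\F_2$ and $5$ over $\F_4$. Its Frobenius polynomial over $\F_2$ is therefore $T^4+4$. As $N(\q_2)=4$, the matrix $\rho_{J,\lambda}(\Frob_{\q_2})$ has square $-4$ and determinant $4$. Its trace is $0$ by Cayley--Hamilton.

(2) Here $q\nmid 5c$. Suppose $q\mid a$; we allow $q=2$. The cubic $xg$ is separable modulo $q$, so the special fibre $y(y+xg)=0$ consists of two rational curves crossing transversally at the three zeros of $xg$. Near a zero of $g$, where $x$ is a unit, and near $x=0$, where $g$ is a unit, the equation can be written respectively as
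$$y\cdot\frac{y+xg}{x}=-a^p,\qquad(gy+a^p)(gy+xg^2-a^p)=-a^{2p}.$$
In each case the two factors on the left are formal coordinates at the node. The thicknesses are thus $pv_q(a)$, $pv_q(a)$ and $2pv_q(a)$.

Suppose $q\mid b$, so that $q$ is odd. Since $h(0)=c^2$ and $h(4c)=5c^2$, the special fibre $Y^2=x(x-4c)h^2$ is a rational curve whose only singularities are nodes at the two zeros of $h$. At such a node $x(x-4c)$ is a unit, with a formal square root $e$, and the equation reads
$$(Y-eh)\cdot\frac{Y+eh}{4x}=b^p.$$
The thickness is $pv_q(b)$.
\end{proof}

In particular $J$ is semistable away from $5$, and so $\rho_{J,\lambda}$ is admissible.

\begin{proposition}\label{toric}
Let $\q$ be a prime of $K$ above a prime $q\ne5$ dividing $ab$. There is an unramified character $\eta:D_\q\to\{\pm1\}$ such that
\begin{equation}\label{tate}
\rho_{J,\lambda}|_{D_\q}\simeq\eta\otimes\begin{pmatrix}\chi_\ell&*\\0&1\end{pmatrix}.
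\end{equation}
Moreover, $\rhobar_{J,\p}|_{D_\q}$ has an admissible lift which is unramified if $q\neq p$ and crystalline if $q=p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{reduction}, $J$ has purely toric reduction. It therefore has a uniformization $T/\Lambda$ over $K_\q$, compatible with endomorphisms, where $T$ is an unramified torus and $\Lambda$ is a lattice \cite[Chapter III]{FC}. Let $X$ be the cocharacter group of $T$. Taking valuations gives an equivariant injection $\Lambda\to X$, which is the monodromy pairing. For a Jacobian, this is the pairing on cycles of the dual graph in which each edge is weighted by its thickness \cite[\S12]{SGA7}. Hence the image of $\Lambda$ lies in $pX$.

Both $\Lambda$ and $X$ are free $\OK$-modules of rank $1$. So $D_\q$ acts on both through one unramified character $\eta$, with values in the torsion subgroup $\{\pm1\}$ of $\OK^\times$. After twisting by $\eta$, a generator of $\Lambda$ is an element $\kappa$ of $X\otimes K_\q^\times\cong\OK\otimes K_\q^\times$. Then \eqref{tate} holds, with $*$ the Kummer class of $\kappa$ in $H^1(D_\q,\calO_\lambda(1))$.

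Since $q$ is a uniformizer of $K_\q$, we can write $\kappa=\kappa_0+m\otimes q$ with $\kappa_0\in\OK\otimes\calO_\q^\times$, and we have seen that $m\in p\OK$. For $\lambda=\p$, replacing $\kappa$ by $\kappa_0$ therefore does not change \eqref{tate} modulo $\p$. This gives the required lift, because Kummer classes of units are unramified if $q\ne p$ and crystalline if $q=p$ \cite[Example 3.9]{BK}.
\end{proof}

\subsection{The prime $\q_5$}

We write $D_{\q_5}^u$ for the ramification groups in the upper numbering.

\begin{proposition}\label{at5}
\leavevmode
\begin{enumerate}
\item The representation $\rho_{J,\lambda}$ is trivial on $D_{\q_5}^u$ for $u>1/2$, and for all $u>0$ if $5\mid a$. Its conductor exponent at $\q_5$ is at most $3$, and at most $2$ if $5\mid a$.
\item If $5\nmid a$, there is $\tau\in I_{\q_5}$ such that $\rho_{J,\lambda}(\tau)^2=-1$.
\end{enumerate}
\end{proposition}

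\begin{proof}
(1) Let $H$ be a closed subgroup of wild inertia which fixes the roots of $\phi$. Then $H$ acts trivially on $J[2]$, and also on $J[4]$ because it is a pro-$5$ group. By Raynaud's criterion \cite[Proposition 4.7]{SGA7}, $J$ is semistable over $\Q_5(J[4])$. So $H$ acts unipotently on the $\ell$-adic Tate module, and hence trivially. It thus suffices to study the action on the roots of $\phi$.

If $5\mid a$, the coefficients of $\phi$, starting from the constant term, have $5$-adic valuations $\ge3,2,2,1,1,0$. The Newton polygon has a side of length $1$, so $\phi$ has a root in $\Q_5$. Its Galois group then has order prime to $5$, and wild inertia fixes all the roots.

Suppose that $5\nmid a$ and that wild inertia moves a root. Its image in $S_5$ is then generated by a $5$-cycle, and $\phi$ defines a quintic extension of $\Q_5$. Let $u_0$ be the largest $u$ for which $G_{\Q_5}^u$ moves a root. The permutation representation on the roots has Artin conductor exponent $4(1+u_0)$. This is the valuation of the discriminant of the quintic field, which is at most $5$ by \eqref{disc}. Thus $u_0\le1/4$. As $K_{\q_5}/\Q_5$ is tame with ramification index $2$, we have $D_{\q_5}^{2u}=G_{\Q_5}^u$ for $u>0$, and the first assertion follows.

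The Swan conductor of $\rho_{J,\lambda}$ is therefore at most $2\cdot\frac12=1$, and is $0$ if $5\mid a$. The tame part of the conductor is at most $2$.

(2) Let $\pi^4=\sqrt5$. The extension $K_{\q_5}(\pi)/K_{\q_5}$ is cyclic of degree $4$ and totally ramified. So a Sylow pro-$2$ subgroup of $I_{\q_5}$ contains an element $\tau$ with $\tau^2(\pi)=-\pi$. This subgroup fixes one of the five roots of $\phi$, say $r$. By \eqref{phi}, the elements $r$, $g(r)$ and $h(r)$ are units, so $\phi'(r)=5\gamma$ with $\gamma$ a unit. The coefficients of $Z^2$, $Z^3$ and $Z^4$ in $\phi(r+Z)$ are divisible by $5=\pi^8$. Hence
$$\pi^{-10}\phi(r+\pi^2Z)\equiv Z^5+\gamma Z\pmod{\pi^2}.$$
The substitution $x=r+\pi^2Z$, $Y=\pi^5W$ thus identifies $C$ with a curve $C'$ over $L=K_{\q_5}(r,\pi^2)$ which has good reduction, namely $W^2=\bar r(Z^5+\bar\gamma Z)$. The element $\tau^2$ lies in the inertia group of $L$, so it acts trivially on the Tate module of the Jacobian of $C'$. It changes the sign of $\pi^5$, so it changes the isomorphism $C'\to C$ by the hyperelliptic involution. Therefore it acts as $-1$ on the Tate module of $J$.
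\end{proof}

\section{Irreducibility of $\rhobar_{J,\lambda}$}

We first record the action of inertia at a prime $\q\mid\ell$. Let $\psi$ be a fundamental character of $I_\q$ of sufficiently divisible level $k$. Each of the two characters of $I_\q$ occurring in $\rhobar_{J,\lambda}$ has the form
\begin{equation}\label{digits}
\psi^m,\qquad m=m_0+m_1\ell+\dots+m_{k-1}\ell^{k-1},\qquad m_i\in\{0,1\}.
\end{equation}
If $J$ has good reduction at $\q$, this is Raynaud's theorem on finite flat group schemes over an unramified base \cite[Corollaire 3.4.4]{Raynaud}. Otherwise, by \eqref{tate}, the characters are $1$ and $\chi_\ell$, whose digits are all $0$ and all $1$ respectively.

\begin{proposition}\label{irred}
For every $\ell\neq2,5$, the representation $\rhobar_{J,\lambda}$ is absolutely irreducible.
\end{proposition}

\begin{proof}
Suppose that its semisimplification is $\theta\oplus\chi_\ell\theta^{-1}$, with $\theta:G_K\to\overline\F_\ell^\times$. By semistability, $\theta$ is unramified outside $5\ell$. The ramification breaks of a character are integers (Hasse--Arf), so $\theta$ is tame at $\q_5$ by Proposition~\ref{at5}(1).

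Let $\q\mid\ell$ have norm $\ell^d$. The character $\theta|_{I_\q}$ extends to $D_\q$, so it equals its own $\ell^d$-th power. Its digits in \eqref{digits} are uniquely determined, so they have period $d$. Thus $\theta|_{I_\q}$ is a product of distinct fundamental characters of level $d$. Now view $\theta$ as an id\`ele class character. By local class field theory \cite[Proposition 3]{Serre}, its restriction to $(\OK\otimes\Z_\ell)^\times$ is
$$u\longmapsto s_1(u)^{-e_1}s_2(u)^{-e_2},\qquad e_1,e_2\in\{0,1\},$$
where $s_1,s_2$ are the two ring homomorphisms $\OK\to\overline\F_\ell$. For $\chi_\ell$ both exponents are $1$.

The unit $\eps^4=1+\sqrt5\,\eps^2$ is totally positive and congruent to $1$ modulo $\q_5$. Global reciprocity therefore gives $s_1(\eps^4)^{e_1}s_2(\eps^4)^{e_2}=1$. Since $\ell\neq5$, neither $s_i(\eps^4)$ equals $1$, and so $e_1=e_2$. Replacing $\theta$ by $\chi_\ell\theta^{-1}$ if necessary, we may assume that $\theta$ is unramified above $\ell$. It then factors through the ray class group of modulus $\q_5\infty_1\infty_2$, which is $\F_5^\times/\langle\eps^2\rangle$ and has order $2$. Thus $\theta^2=1$.

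If $5\nmid a$, Proposition~\ref{at5}(2) gives $\theta(\tau)^2=-1$, a contradiction. Otherwise $ab$ is odd by \eqref{hyp}, and Lemma~\ref{reduction}(1) gives $0=\pm(1+4)$ in $\overline\F_\ell$, again a contradiction.
\end{proof}

\begin{theorem}\label{TW}
For every $\ell\neq2,5$, the restriction of $\rhobar_{J,\lambda}$ to $G_{K(\zeta_\ell)}$ is absolutely irreducible.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{irred} and Clifford's theorem, the restriction is a sum of two characters. They are distinct, since otherwise the image of $G_K$ would be cyclic modulo scalars, and hence abelian. So $G_K$ permutes their eigenlines transitively. The stabilizer is $G_M$, where $M$ is the quadratic extension of $K$ inside $K(\zeta_\ell)$. We get $\rhobar_{J,\lambda}|_{G_M}=\theta\oplus\theta'$ with $\theta\neq\theta'$. Elements outside $G_M$ exchange the two lines, and so have trace $0$.

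\textbf{Case $\ell\ge7$.} Let $\q\mid\ell$, and let $\sigma\in I_\q$ lift a topological generator of tame inertia. As $M/K$ ramifies at $\q$, we have $\sigma\notin G_M$. In the notation of \eqref{digits}, this gives $\psi(\sigma)^m+\psi(\sigma)^{m'}=0$, where $\psi(\sigma)$ has order $\ell^k-1$. Hence $m-m'\equiv(\ell^k-1)/2\pmod{\ell^k-1}$. This is impossible, because
$$|m-m'|\le\frac{\ell^k-1}{\ell-1}<\frac{\ell^k-1}{2}.$$

\textbf{Case $\ell=3$.} Now $M=\Q(\sqrt5,\sqrt{-3})$, and $\theta'=\theta^{-1}$ because $\chi_3$ is trivial modulo $3$ on $G_M$. By semistability, $\theta$ is unramified outside $15$. The prime $\q_5$ is inert in $M$, and $\theta$ is tame there, again by Proposition~\ref{at5}(1) and Hasse--Arf. A Frobenius element $\varphi\in D_{\q_5}$ lies outside $G_M$, so for $\sigma\in I_{\q_5}$ we have
$$\theta(\sigma)^{-1}=\theta(\varphi\sigma\varphi^{-1})=\theta(\sigma)^5.$$
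Thus $\theta(\sigma)^6=1$, which in characteristic $3$ means $\theta(\sigma)^2=1$. So $\theta^2$ is unramified outside the prime $(\sqrt{-3})$ of $M$. Its order is prime to $3$, so it factors through the ray class group of $M$ of modulus $(\sqrt{-3})$.

This group is trivial. Indeed, $M$ has discriminant $225$, Minkowski bound less than $3$, and no ideal of norm $2$, so its class number is $1$. The residue field at $(\sqrt{-3})$ is $\F_9$, and $\eps$ generates $\F_9^\times$ because $\eps^4\equiv-1\pmod3$. Hence $\theta^2=1$, contradicting $\theta\ne\theta'$.
\end{proof}

\section{Modularity of $\rhobar_{J,\p}$}\label{sec:mod}

\begin{theorem}\label{modular}
The abelian surface $J/K$ is modular. In particular, so is $\rhobar_{J,\p}$.
\end{theorem}

\begin{proof}
Take $\lambda=(3)$, whose residue field is $\F_9$. The representation $\rhobar_{J,\lambda}$ is totally odd and absolutely irreducible, so it is modular by Theorem~\ref{F9}. By Theorems~\ref{TW} and~\ref{lifting}(1), its admissible lift $\rho_{J,\lambda}$ arises from a newform. Since the traces of Frobenius are independent of $\lambda$, the same newform gives rise to every $\rho_{J,\lambda}$.
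\end{proof}

\begin{corollary}\label{lowering}
The representation $\rhobar_{J,\p}$ arises from a newform $f$ of level dividing $\q_5^3$. If $5\mid a$, we can take $f$ of level dividing $\q_5^2$.
\end{corollary}

\begin{proof}
By Theorems~\ref{TW} and~\ref{modular}, Theorem~\ref{lifting} applies to $\rhobar_{J,\p}$. Let $S$ be the set of primes dividing $5pab$. For $\q\mid ab$ with $\q\neq\q_5$, let $r_\q$ be the lift given by Proposition~\ref{toric}. For the other $\q\in S$, let $r_\q=\rho_{J,\p}|_{D_\q}$. We obtain a lift of $\rhobar_{J,\p}$ which arises from a newform, is unramified outside $5p$, is crystalline above $p$, and has the same type as $\rho_{J,\p}$ at $\q_5$. Proposition~\ref{at5}(1) now bounds the level.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{CM}}

Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{main-equ} satisfying (I) or (II). The exponent $n$ has a divisor $d$ which is $4$ or an odd prime, and $(a^{n/d},b^{n/d},c)$ is a solution with exponent $d$ satisfying the same condition. Neither $x^2+y^4=z^5$ \cite[Theorem 1.1]{Bruin} nor $x^5+y^5=z^5$ \cite{Dirichlet} has a non-trivial primitive solution, so $d\neq4,5$. We may therefore assume that $n=p\neq2,5$ is prime and that \eqref{hyp} holds. Let $f$ be the newform of Corollary~\ref{lowering}.

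\subsection{Proof of Theorem~\ref{main} (I)}
Here $5\mid a$, so the level of $f$ divides $\q_5^2$. By Proposition~\ref{forms} there is no such newform. \qed

\subsection{Proof of Theorem~\ref{main} (II)}
Here $2\mid a$, so by \eqref{tate} a Frobenius element at $\q_2$ has trace $\pm(4+1)$ in $\rhobar_{J,\p}$. This trace is also the reduction of $a_{\q_2}(f)$, which is $0$ by Proposition~\ref{forms}. Hence $p=5$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{CM}}
A solution with $\gcd(ab,10)=1$ also satisfies \eqref{hyp}. The theorem follows from Proposition~\ref{irred}, Corollary~\ref{lowering} and Proposition~\ref{forms}. \qed

\end{document}
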